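\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{An elementary proof of the Hladk\'y--Schacht tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix positive integers $s<t$. Hladk\'y and Schacht found a minimum degree
condition that forces a $K_{s,t}$-factor in a large balanced bipartite graph.
We give a short, self-contained proof of their theorem. It uses neither the
Regularity Lemma nor the Blow-up Lemma, and a single argument covers all the
extremal configurations.
\end{abstract}

\section{Introduction}
An {\em $H$-factor} of a graph $G$ is a family of copies of $H$ whose vertex
sets partition $V(G)$. The minimum degree that forces an $H$-factor was found
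by Hajnal and Szemer\'edi~\cite{HSz} for cliques, and by K\"uhn and
Osthus~\cite{KO}, up to an additive constant, for every $H$. For balanced
bipartite host graphs, Zhao~\cite{Zhao} obtained the exact answer when
$H=K_{s,s}$. The subject of this note is the corresponding theorem for
$K_{s,t}$.

\begin{Theorem}[Hladk\'y and Schacht,~\cite{HS}]\label{thm_main}
For all integers $1\le s<t$ there is $k_0$ with the following property. If
$k>k_0$ and $n=k(s+t)$, then every bipartite graph $G=(A,B;E)$ with
$|A|=|B|=n$ and
$$\delta(G)\ge\begin{cases}
\frac n2+s-1 & \text{for even $k$,}\\[2pt]
\frac{n+s+t}{2}-1 & \text{for odd $k$}
\end{cases}$$
has a $K_{s,t}$-factor.
\end{Theorem}

Matching lower bounds, which we do not revisit, are given in~\cite{HS} when $k$
is even or $t\le 2s+1$. Czygrinow and DeBiasio~\cite{CD} found the exact
threshold in the remaining range, and Bush and Zhao~\cite{BZ} found it up to an
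additive constant for every bipartite $H$.

The proofs in~\cite{HS} and~\cite{CD} both start from a stability theorem of
Zhao~\cite{Zhao}, which rests on the Regularity Lemma and the Blow-up Lemma.
In the extremal case they pass to an edge-minimal graph and apply Zhao's lemmas
on disjoint stars. In~\cite{HS} this leads to four cases for each parity
of~$k$.

Our proof needs only the K\H{o}v\'ari--S\'os--Tur\'an inequality, and it makes
two simplifications. First, we pack $G$ with complete bipartite graphs of
varying sizes and minimize a cost: the number of uncovered vertices plus a price
for each piece. With a high price, a cheapest packing is almost perfect and has
few pieces. With a low price, it is perfect unless $G$ is extremal. This proves
the part of Zhao's stability theorem that is needed. Second, both degree
conditions in Theorem~\ref{thm_main} say that $\delta(G)\ge q+s-1$, where $q$
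is the largest part size in the partition we aim for. One edge count then
settles the extremal case for both parities.

Several ingredients come from earlier work. The division into a non-extremal
and an extremal case, and the correction of part sizes by moving centers of
stars found by counting edges, are from~\cite{Zhao}. Our target sizes, and the
use of the two orientations of $K_{s,t}$ to restore balance, appear
in~\cite{HS}. Large complete multipartite subgraphs were used in place of
regular pairs by Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS}. Enlarging a
tiling by cutting its tiles into smaller ones goes back to
Koml\'os~\cite{Komlos}. The versions without regularity by DeBiasio, Faizullah
and Khan~\cite{DFK} and by Wang and Wei~\cite{WW} are the closest relatives of
Lemma~\ref{lem_almost}, where the cost replaces their iteration. Leftover
vertices are also inserted into large tiles in~\cite{WW}, under a degree
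condition with linear slack.

\section{Upper bound}
Throughout, $G=(A,B;E)$ is bipartite with $|A|=|B|=n$, and $n$ is a large
multiple of a fixed positive integer $h$. Eventually we take $h=s+t$. For
sets $U$ and $Y$ in different color classes, $e(U,Y)$ is the number of edges of
the induced graph $G[U,Y]$. We recall our one tool together with its proof.

\begin{Lemma}[K\H{o}v\'ari, S\'os and Tur\'an,~\cite{KST}]\label{lem_kst}
If $G[U,Y]$ contains no $K_{r,r}$, then $e(U,Y)\le r|U|+2|Y|n^{1-1/r}$.
\end{Lemma}
\begin{proof}
Write $e(U,Y)=d|U|$; we may assume that $U\neq\emptyset$ and $d>r$. Every
$r$-subset of $Y$ has fewer than $r$ common neighbors in $U$, so
$|U|\binom dr\le r\binom{|Y|}r$ by convexity. Hence
$|U|(d-r)^r\le(2|Y|)^r$, and the bound follows since $|U|\le n$.
\end{proof}

\subsection{Non-extremal case}
A {\em block} is a pair $(X,Y)$ with $X\subseteq A$ and $Y\subseteq B$ such that
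$G[X,Y]$ is complete and $|X|=|Y|$ is a positive multiple of $h$. Its {\em size}
is $|X|$. A {\em packing} $\cP$ is a family of vertex-disjoint blocks, and
$|\cP|$ is the number of these blocks. A packing leaves the same number $u(\cP)$
of vertices uncovered in $A$ and in $B$, and this number is a multiple of $h$.
If $u(\cP)=0$, then $G$ has a $K_{h,h}$-factor.

\begin{Lemma}\label{lem_almost}
Let $\varepsilon>0$ and let $n$ be large in terms of $\varepsilon$ and $h$. If
$\delta(G)\ge n/2$, then there is a packing $\cP$ with
$u(\cP)+|\cP|\le\varepsilon n$.
\end{Lemma}
\begin{proof}
For $c>0$ let $f(c)$ be the minimum of the {\em cost} $u(\cP)+c|\cP|$ over all
packings. The empty packing shows that $0\le f(c)\le n$. Fix an integer $L$ with
$3/\sqrt L+1/L\le\varepsilon$. The differences $f(c)-f(c/2)$ for
$c=2h,4h,\dots,2^Lh$ add up to at most $n$, so one of them is at most $n/L$.
Take this $c$ and a packing $\cP$ of cost $f(c)$. Since
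$f(c/2)\le f(c)-c|\cP|/2$, we have
\begin{equation}\label{eq_few}
c|\cP|\le 2n/L .
\end{equation}

Put $r=3c$ and $u=u(\cP)$, and let $U\subseteq A$ and $W\subseteq B$ be the
uncovered sets. There is no $K_{r,r}$ in $G[U,W]$, as adding it to $\cP$ would
lower the cost. Moreover, for each $(X,Y)\in\cP$, one of $G[U,Y]$ and $G[X,W]$
has no $K_{r,r}$. Otherwise we could replace $(X,Y)$ by these two copies and
whatever remains of $(X,Y)$, lowering the cost by at least $r-2c>0$.
Lemma~\ref{lem_kst} therefore gives $e(U,W)=O(n^{2-1/r})$ and
$$e(U,Y)+e(X,W)\le u|X|+ru+2|X|n^{1-1/r}\qquad\text{for all }(X,Y)\in\cP .$$
Summing the degrees of the $2u$ uncovered vertices, we obtain
$$un\le u(n-u)+ru|\cP|+O(n^{2-1/r}).$$
By~\eqref{eq_few}, $u^2\le 6n^2/L+O(n^{2-1/r})$. As $r\le 3\cdot2^Lh$, it follows
that $u\le 3n/\sqrt L$ for large $n$. Also $|\cP|\le n/L$ by~\eqref{eq_few}.
\end{proof}

The next lemma is Zhao's stability theorem~\cite{Zhao} in the case
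$\delta(G)\ge n/2$.

\begin{Lemma}\label{lem_stab}
Let $0<\gamma<1/2$ and let $n$ be large in terms of $\gamma$ and $h$. Suppose
that $\delta(G)\ge n/2$, and that $e(S,T)>\gamma n^2$ whenever $S\subseteq A$ and
$T\subseteq B$ both have at least $(1/2-\gamma)n$ vertices. Then $G$ has a
$K_{h,h}$-factor.
\end{Lemma}
\begin{proof}
Choose a packing $\cP$ that minimizes $u(\cP)+|\cP|/8$. By
Lemma~\ref{lem_almost}, both $u=u(\cP)$ and $|\cP|$ are $o(n)$. In particular,
the size of a largest block $Q^*$ of $\cP$ tends to infinity with $n$. Suppose
that $u>0$, so that $u\ge h$.

Let $v$ be an uncovered vertex with at least $h$ neighbors in a block $Q$, and
let $w$ be any vertex of $Q$ in the color class of $v$. We can {\em swap} $v$
for $w$ as follows. Remove $w$ from $Q$, and form a new block from $v$, from $h$
of its neighbors in $Q$, and from $h-1$ further vertices of $Q$ in the class
of~$v$. What remains of $Q$ is empty or a block. A swap covers $v$, uncovers
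$w$, and increases the number of blocks by at most one.

Fix $h$ uncovered vertices in each color class. We shall trade them, one at a
time, for vertices of $Q^*$, using at most three swaps per trade. The $2h$
vertices freed from $Q^*$ then form a new block. Altogether $u$ drops by $h$
and the number of blocks grows by at most $6h+1<8h$, contrary to the choice
of~$\cP$.

Let $v$ be the next vertex to be traded, say $v\in A$. Fewer than $6h$ swaps have
been made so far. Hence the current packing has $b=o(n)$ blocks, and one of them,
$Q_3$, is contained in $Q^*$ and has size $m\to\infty$. Define
\begin{itemize}
\item $S$ as the set of vertices of $A$ lying in blocks where $v$ has at least
$h$ neighbors,
\item $Z$ as the set of vertices of $A$ with at least $h$ neighbors in $Q_3$, and
\item $T$ as the set of vertices of $B$ lying in blocks that meet $Z$.
\end{itemize}
Counting the neighbors of $v$, and the edges between $A$ and the $m$ vertices of
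$Q_3$ in $B$, gives
$$n/2\le |S|+hb+u\qquad\text{and}\qquad mn/2\le m|Z|+hn .$$
Also $|T|\ge|Z|-u$, since blocks are balanced. Thus $|S|,|T|\ge n/2-o(n)$, and so
$e(S,T)>\gamma n^2$. Some $w\in S$ therefore has more than $\gamma n>hb$
neighbors in $T$. It has at least $h$ of them in a single block $Q_2$, and this
block contains a vertex $z\in Z$. Let $Q_1$ be the block containing $w$.

If $Q_1,Q_2,Q_3$ are distinct, swap $v$ for $w$, then $w$ for $z$, and then $z$
for a vertex of $Q_3$. If they are not, take a shortcut: omit both $w$ and $z$
if $Q_1=Q_3$, and otherwise omit $w$ if $Q_1=Q_2$ and omit $z$ if $Q_2=Q_3$. The
swaps take place in distinct blocks, and their net effect is to cover $v$ and
uncover one vertex of $Q^*$, as required.
\end{proof}

\subsection{Extremal case}
An {\em $s$-star} consists of a vertex, its {\em center}, and $s$ of its
neighbors, its {\em leaves}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
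Put
$$h=s+t,\qquad q=\lceil k/2\rceil t+\lfloor k/2\rfloor s,\qquad
p=\lceil k/2\rceil s+\lfloor k/2\rfloor t .$$
Then $p+q=n$ and $0\le q-p<t$. For either parity of $k$, the hypothesis reads
\begin{equation}\label{eq_degree}
\delta(G)\ge q+s-1 .
\end{equation}
Suppose that there is a sequence of counterexamples $G$ with $n\to\infty$.
Asymptotic notation refers to this sequence, and all estimates are uniform over
the vertices.

Since $K_{h,h}$ splits into two copies of $K_{s,t}$, the graph $G$ has no
$K_{h,h}$-factor. Lemma~\ref{lem_stab}, with $\gamma$ tending to $0$ slowly,
yields sets $S\subseteq A$ and $T\subseteq B$ with $e(S,T)=o(n^2)$, and after
passing to subsets both have size $n/2+o(n)$. As $\delta(G)\ge n/2$, the graphs
$G[S,B\setminus T]$ and $G[A\setminus S,T]$ are complete bipartite apart from at
most $\eta^2n^2$ missing edges in total, for some positive $\eta=o(1)$. Discard
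the at most $2\eta n$ vertices that lie in more than $\eta n$ of these missing
edges. This leaves vertex-disjoint graphs $H_1$ and $H_2$ with color classes of
size $n/2+o(n)$, such that
\begin{equation}\label{eq_core}
\text{each vertex of $H_i$ is adjacent to all but $o(n)$ vertices of the other
class of $H_i$.}
\end{equation}

We shall divide $V(G)$ into two {\em sides} $A_1\cup B_1$ and $A_2\cup B_2$, where
$A_i\subseteq A$ and $B_i\subseteq B$, and tile each side separately. The target
sizes are
\begin{equation}\label{eq_target}
|A_1|=|B_2|=q,\qquad |A_2|=|B_1|=p .
\end{equation}
A vertex on side $i$ is {\em typical} if it belongs to $H_i$, and
{\em exceptional} otherwise.

\medskip\noindent{\em Step 1: a first partition.}
Call a vertex {\em attached} to side $i$ if it has at least $n/(8h)$ neighbors in
$H_i$. The vertices of $H_i$ are attached to side $i$. Every vertex is attached
to some side, because only $o(n)$ vertices lie outside $H_1\cup H_2$. Put $H_i$
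on side $i$, and put each other vertex on a side to which it is attached.

In each color class at most one of the two parts exceeds its target. We call that
part {\em overfull}, and call its excess the {\em surplus} of the class (zero if
neither part is overfull). While an overfull part contains a vertex attached to
the other side, move that vertex across. Each move lowers a surplus by one, so
there are $o(n)$ moves. At the end every vertex is attached to its own side, and
no vertex of an overfull part is attached to the other side. The surpluses and
the number of exceptional vertices are $o(n)$.

\medskip\noindent{\em Step 2: exact sizes.}
We greedily choose vertex-disjoint $s$-stars, one for each unit of surplus. Each
star has its center in the overfull part concerned, and its leaves are typical
vertices of the other side. The color class with the smaller surplus is served
first.

Suppose that we need another star for a part with excess $x\ge1$. Say this part is
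$A_1$; the argument is the same for all four parts. Fewer than $2x$ stars have
been chosen, so fewer than $2xh$ vertices have been used. Let $B'$ be the set of
unused typical vertices of $B_2$, so that $|B'|=n/2+o(n)$. Since $|A_2|\le q-x$,
every vertex of $B'$ has at least $s-1+x$ neighbors in $A_1$
by~\eqref{eq_degree}. No vertex of $A_1$ is attached to side~2, so the used
vertices of $A_1$ send at most $2xh\cdot n/(8h)=xn/4$ edges to $B'$. The number
of edges from unused vertices of $A_1$ to $B'$ is thus at least
$$(s-1+x)|B'|-\frac{xn}4\;\ge\;(s-1)|B'|+\Bigl(|B'|-\frac n4\Bigr)\;>\;(s-1)|A_1| .$$
Hence some unused vertex of $A_1$ has $s$ neighbors in $B'$, which gives the star.

When all these stars have been chosen, move their centers across. Now
\eqref{eq_target} holds, and there are still only $o(n)$ exceptional vertices.
Each exceptional vertex that is not yet a center is attached to its own side, so
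it has at least $n/(8h)-o(n)$ typical neighbors there. We can therefore greedily
give these vertices stars too. We obtain $o(n)$ vertex-disjoint $s$-stars with
typical leaves, each lying within one side, whose centers include all the
exceptional vertices.

\medskip\noindent{\em Step 3: tiling the sides.}
Consider side~1; for side~2 interchange $A$ and $B$. By~\eqref{eq_core}, any $s$
typical vertices of $A_1$, or of $B_1$, have $n/2+o(n)$ typical common neighbors
on side~1. So the stars on this side extend greedily to vertex-disjoint copies of
$K_{s,t}$: add to each star $t-1$ unused common neighbors of its leaves. For the
same reason we can add $o(n)$ further disjoint copies in whichever orientation we
like. Do so until, for some integer $j=k/2-o(n)$, exactly $\lceil k/2\rceil-j$
copies have their class of size $t$ in $A_1$ and exactly $\lfloor k/2\rfloor-j$
have it in $B_1$.

By~\eqref{eq_target} and the definition of $p$ and $q$, exactly $jh$ vertices
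remain in each of $A_1$ and $B_1$. All of them are typical, so by~\eqref{eq_core}
they induce a graph of minimum degree $(1-o(1))jh$. This graph has a
$K_{h,h}$-factor by Lemma~\ref{lem_stab} with $\gamma=1/10$. Thus both sides have
$K_{s,t}$-factors, and so does $G$, a contradiction.
\end{proof}

\end{document}
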